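# A short proof of the law of large numbers for the inhomogeneous corner growth model, with the optimal error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emrah, Janjigian and Seppäläinen proved that the last-passage time with independent exponential weights of rates $a_i+b_j$ is approximated by an explicit one-dimensional minimum, uniformly in the parameters. We give a short, self-contained proof. We choose the stationary boundary so that the geodesic is equally likely to start along either axis, and then exchange the tails of two crossing paths. The proof needs no permutation invariance, no curvature estimate and no bound on the distance a geodesic travels along the boundary. It also lowers the error exponent from $9/10$ to the optimal value $1/2$.

## 1. Introduction

### The model

Write $[m]=\{1,\dots,m\}$. Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be real numbers such that the interval
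$$I=(-\min_i a_i,\ \min_j b_j)$$
is nonempty. Its length is $|I|=\min_i a_i+\min_j b_j$. Give the site $(i,j)\in[m]\times[n]$ the weight
$$\omega_{ij}=\frac{\xi_{ij}}{a_i+b_j},$$
where the $\xi_{ij}$ are independent standard exponential variables. Let $G(k,l)$ be the largest total weight of an up-right path from $(1,1)$ to $(k,l)$, and put $G=G(m,n)$. A maximizing path is called a geodesic.

For $z\in I$ define
$$A(z)=\sum_{i=1}^m\frac1{a_i+z},\qquad B(z)=\sum_{j=1}^n\frac1{b_j-z},\qquad M=\min_{z\in I}\,\bigl(A(z)+B(z)\bigr),$$
and
$$\alpha(z)=\Bigl(\sum_{i=1}^m\frac1{(a_i+z)^2}\Bigr)^{1/2},\qquad \beta(z)=\Bigl(\sum_{j=1}^n\frac1{(b_j-z)^2}\Bigr)^{1/2}.$$
Thus $A'=-\alpha^2$ and $B'=\beta^2$. The function $A+B$ is strictly convex and blows up at both ends of $I$, so it has a unique minimizer $\zeta$. Put
$$\sigma=\alpha(\zeta)=\beta(\zeta).$$
Since $\alpha$ decreases and $\beta$ increases,
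$$\min\{\alpha(z),\beta(z)\}\le\sigma\le\max\{\alpha(z),\beta(z)\}\qquad(z\in I).\tag{1}$$
Taking $z$ to be the midpoint of $I$ gives
$$\sigma\le 2|I|^{-1}\sqrt{m+n}.\tag{2}$$

For almost sure statements, suppose that one such model is given for every pair $(m,n)$, all on one probability space. The parameters may change with $(m,n)$, and the models may be coupled in any way. We write $G_{m,n}$, $M_{m,n}$ and $I_{m,n}$ for the corresponding objects.

### Previous results

The main theorem of Emrah, Janjigian and Seppäläinen is the following.

**Theorem ([EJS, Theorem 3.2]).** *Let $p>0$. Almost surely, for all $(m,n)$ with $m+n$ large enough,*
$$-|I_{m,n}|^{-1}(m+n)^{9/10+p}\ \le\ G_{m,n}-M_{m,n}\ \le\ |I_{m,n}|^{-1}(m+n)^{1/2+p}.\tag{3}$$

Their results on the shape function, the limit shape and the disordered TASEP are deduced from (3). The theorem extends the laws of large numbers of Rost [Ro] for constant parameters and of Emrah [E] for ergodic random parameters.

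The hard half of (3) is the lower bound. Its proof in [EJS, Section 4] is a chain of nine lemmas, with these stages.

1. The parameters are sorted. This uses invariance of the law of $G$ under permutations, read off from a determinantal formula of Borodin and Péché [BP].
2. A curvature estimate controls how $M$ changes when rows or columns are deleted.
3. This gives tail bounds for the point where a stationary geodesic leaves the boundary.
4. These give a lower tail bound for $G$, which degenerates when $\zeta$ is near an end of $I$.
5. That case is handled by deleting rows or columns, tracking the minimizer, and optimizing a threshold.

Permutation invariance has since been proved from the Burke property [BEMSS], which replaces the input to stage 1 but does not affect the other stages. For i.i.d. weights, there is a self-contained proof of the law of large numbers in [RSSV], and coupling methods reach the fluctuation order $(m+n)^{1/3}$ away from the axes [BCS, EJS2, EGO]. I know of no other proof of (3) for arbitrary parameters, and of no improvement of the exponent $9/10$.

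### What is new

**Theorem 1.** *For all $m,n$ and all parameters with $I\neq\emptyset$,*
$$M-64\sigma\le \mathbb E G\le M,\tag{4}$$
*and*
$$\mathbb P\bigl(|G-M|>(64+t)\sigma\bigr)\le 4e^{-t/3}\qquad(t\ge0).\tag{5}$$

**Corollary 2.** *Almost surely, for all $(m,n)$ with $m+n$ large enough,*
$$|G_{m,n}-M_{m,n}|\le 20\,|I_{m,n}|^{-1}\sqrt{m+n}\,\log(m+n).$$
*In particular, (3) holds for every $p>0$, even with $1/2$ in place of $9/10$.*

*Proof of Corollary 2 from Theorem 1.* Apply (5) with $t=9\log(m+n)$. The bounds $4(m+n)^{-3}$ are summable over $(m,n)$. Now use the Borel–Cantelli lemma and (2). $\square$

Consequently $G_{m,n}=M_{m,n}+o(m+n)$ almost surely whenever $|I_{m,n}|\ge c(m+n)^{-1/2+\eta}$ for some $c,\eta>0$. The corresponding statement [EJS, Corollary 3.3] requires $1/10$ in place of $1/2$. Section 4 shows that $1/2$ is optimal.

An upper tail bound on the scale $\sigma$ is already in [EJS]. The new part is the lower bound in (4) and its proof, which replaces all five stages above. The idea is to run the stationary model at a *median* parameter instead of at $\zeta$.

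The tools are classical, and we prove them below.

- The stationary model and its Burke property are from [BCS]. The inhomogeneous version is in [E].
- Concentration comes from the Poincaré inequality for the exponential law (see [BL]) and the iteration of Aida and Stroock [AS].
- Comparing increments by path crossing is a standard device; see [CP].
- Stationary boundaries on the north and east sides are used, for example, in [S] and [BBS].

Beyond elementary probability, we quote only the Efron–Stein inequality and Doob's $L^2$ maximal inequality.

## 2. Two classical lemmas

Take further independent standard exponentials $\xi_{i0}$ and $\xi_{0j}$. For $z\in I$, put weights on the axes:
$$\omega_{00}=0,\qquad \omega_{i0}=\frac{\xi_{i0}}{a_i+z}\quad(i\in[m]),\qquad \omega_{0j}=\frac{\xi_{0j}}{b_j-z}\quad(j\in[n]).$$
Let $F_z(k,l)$ be the largest weight of an up-right path from $(0,0)$ to $(k,l)$, and put $F_z=F_z(m,n)$. This is the *stationary model*. The same variables $\xi$ are used for every $z$.

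**Lemma 3 (Burke property).** *Fix $z\in I$. The increments $J_j=F_z(m,j)-F_z(m,j-1)$, $j\in[n]$, are independent exponentials with rates $b_j-z$. Consequently $\mathbb EF_z=A(z)+B(z)$.*

*Proof.* Label each edge by the increment of $F_z$ along it, taken rightward or upward. Call a down-right path from $(0,n)$ to $(m,0)$ *good* if its labels are independent exponentials, with rate $a_i+z$ on the edge between columns $i-1$ and $i$, and rate $b_j-z$ on the edge between rows $j-1$ and $j$. The path along the axes is good.

Suppose a good path passes through $(i-1,j)$, $(i-1,j-1)$, $(i,j-1)$, with horizontal label $x$ and vertical label $y$ at this corner. Flip the corner from $(i-1,j-1)$ to $(i,j)$. The new horizontal and vertical labels are
$$\omega_{ij}+(x-y)^+\qquad\text{and}\qquad\omega_{ij}+(y-x)^+.$$
The same formulas with $\min\{x,y\}$ in place of $\omega_{ij}$ return $x$ and $y$. Each of $\omega_{ij}$ and $\min\{x,y\}$ is exponential with rate $a_i+b_j$, and each is independent of the family consisting of $x-y$ and the other labels. For $\omega_{ij}$ this holds because it does not affect $F_z$ on the old path. For $\min\{x,y\}$ it is the memoryless property. Hence the new path is good.

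After $mn$ flips the path runs along the north and east sides, which proves the first claim. The second follows from $F_z=F_z(m,0)+\sum_jJ_j$. $\square$

**Lemma 4 (concentration).** *Let $f$ be a function of finitely many independent standard exponentials that is $L$-Lipschitz in the Euclidean norm. Then*
$$\|f-\mathbb Ef\|_2\le2L,\qquad \mathbb P(|f-\mathbb Ef|\ge u)\le4e^{-u/(2L)}\quad(u\ge0).$$

*Proof.* Take $L=1$. If $h$ is a Lipschitz function of one standard exponential and $h(0)=0$, integration by parts gives
$$\mathbb Eh^2=2\,\mathbb E[hh']\le2\|h\|_2\|h'\|_2.$$
Hence $\operatorname{Var}h\le4\,\mathbb E[(h')^2]$ for every Lipschitz $h$. The Efron–Stein inequality states that $\operatorname{Var}g\le\sum_k\mathbb E\operatorname{Var}_kg$, where $\operatorname{Var}_k$ is the variance in the $k$th coordinate alone. It therefore gives
$$\operatorname{Var}g\le4\,\mathbb E|\nabla g|^2$$
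for Lipschitz $g$ in any dimension. Taking $g=f$ proves the first claim.

Next let $f$ be bounded and centered, and put $\Lambda(s)=\mathbb Ee^{sf}$. Taking $g=e^{sf/2}$ gives $(1-s^2)\Lambda(s)\le\Lambda(s/2)^2$. Iterate from $s=1/2$. Since $\Lambda(2^{-k-1})^{2^k}\to1$ and
$$\prod_{k\ge0}(1-4^{-k-1})^{2^k}\ge1-\sum_{k\ge0}2^k4^{-k-1}=\frac12,$$
we get $\Lambda(1/2)\le2$. By truncation and Fatou's lemma, $\mathbb Ee^{(f-\mathbb Ef)/2}\le2$ for every $1$-Lipschitz $f$. Apply this to $f$ and $-f$ and use Markov's inequality. $\square$

## 3. Proof of Theorem 1

Every site of an up-right path in $[m]\times[n]$ is the path's first site in its column or its first site in its row. Also, $a_i+b_j$ is larger than each of the positive numbers $a_i+\zeta$ and $b_j-\zeta$. So every such path $\pi$ satisfies
$$\sum_{(i,j)\in\pi}\frac1{(a_i+b_j)^2}\le\alpha(\zeta)^2+\beta(\zeta)^2=2\sigma^2.\tag{6}$$
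Thus $G$, a maximum of linear functions of $\xi$, is $\sqrt2\,\sigma$-Lipschitz. Lemma 4 gives $\mathbb P(|G-\mathbb EG|\ge t\sigma)\le4e^{-t/3}$, so (5) follows from (4).

Since $G\le F_\zeta$, Lemma 3 gives $\mathbb EG\le M$. It remains to prove that $M\le\mathbb EG+64\sigma$. Below, "by symmetry" refers to exchanging the two coordinates, exchanging $a$ with $b$, and replacing $z$ by $-z$.

### Step 1. Choose a median parameter

Write $F_z=\max\{H_z,V_z\}$, where $H_z$ is the maximum over paths whose first step is horizontal and $V_z$ is the maximum over paths whose first step is vertical.

Almost surely, $H_z$ is continuous and strictly decreasing in $z$. It tends to $\infty$ at the left end of $I$, because a path may collect all the weights $\omega_{i0}$. Likewise, $V_z$ is continuous and strictly increasing, and tends to $\infty$ at the right end. So there is a unique random $Z\in I$ with $H_Z=V_Z$.

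**From now on, $z\in I$ is a fixed median of $Z$.** The events
$$\mathcal H=\{H_z\ge V_z\}=\{Z\ge z\},\qquad \mathcal V=\{V_z\ge H_z\}=\{Z\le z\}$$
then both have probability at least $1/2$.

### Step 2. Bound the boundary variances

We claim that
$$\alpha(z)^2\le8\sigma^2\qquad\text{and}\qquad\beta(z)^2\le8\sigma^2.\tag{7}$$

Raise the parameter from $z$ to some $w>z$ in $I$. No path with a vertical first step loses weight, and any other path loses at most
$$D=\sum_{i=1}^m\xi_{i0}\Bigl(\frac1{a_i+z}-\frac1{a_i+w}\Bigr).$$
Hence
$$F_w\ge F_z-D\,\mathbf 1_{\mathcal V^c}.\tag{8}$$
Since $\mathbb P(\mathcal V)\ge1/2$ and $\mathbb P(\xi_{i0}\le s)\le s$,
$$\mathbb E[\xi_{i0}\mathbf 1_{\mathcal V}]=\int_0^\infty\mathbb P(\mathcal V\cap\{\xi_{i0}>s\})\,ds\ge\int_0^{1/2}\Bigl(\frac12-s\Bigr)ds=\frac18.$$
Therefore $\mathbb E[D\mathbf 1_{\mathcal V^c}]\le\frac78(A(z)-A(w))$. Taking expectations in (8) and using Lemma 3, we get
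$$B(w)-B(z)\ge\tfrac18\bigl(A(z)-A(w)\bigr).$$
Divide by $w-z$ and let $w\downarrow z$ to obtain $\alpha(z)^2\le8\beta(z)^2$. By symmetry, $\beta(z)^2\le8\alpha(z)^2$. The smaller of $\alpha(z)$ and $\beta(z)$ is at most $\sigma$ by (1), so (7) follows.

### Step 3. Attach a boundary on the north and east

Put an exponential weight $X_i$ of rate $a_i+z$ at $(i,n+1)$ for $i\in[m]$. Put an exponential weight $Y_j$ of rate $b_j-z$ at $(m+1,j)$ for $j\in[n]$. Take these independent of each other and of all earlier variables, and put weight $0$ at $(m+1,n+1)$.

A path from $(1,1)$ to $(m+1,n+1)$ leaves $[m]\times[n]$ through the east side or the north side. So the largest weight of such a path is $G+\max\{U,U'\}$, where
$$U=\max_{l\in[n]}\Bigl(G(m,l)+\sum_{j\ge l}Y_j\Bigr)-G,\qquad U'=\max_{k\in[m]}\Bigl(G(k,n)+\sum_{i\ge k}X_i\Bigr)-G.$$
Both $U$ and $U'$ are nonnegative, as the choices $l=n$ and $k=m$ show.

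Rotated by $180^\circ$, this is a stationary model with both parameter lists reversed. Reversal does not change the sums $A$ and $B$, so Lemma 3 gives
$$M\le A(z)+B(z)=\mathbb EG+\mathbb E\max\{U,U'\}\le\mathbb EG+\mathbb EU+\mathbb EU'.\tag{9}$$

### Step 4. Cross two paths

We bound $U$ on the event $\mathcal H$. On this event, some geodesic for $F_z$ starts horizontally, and so crosses $[m]\times[n]$ from the bottom row to the top row. For any $l\in[n]$, a geodesic for $G(m,l)$ crosses the same rectangle from the first column to the last. The two paths therefore share a site.

Exchange their portions after that site. This produces a path from $(0,0)$ to $(m,l)$ and a path from $(1,1)$ to $(m,n)$, with the same combined weight as before. Hence
$$F_z+G(m,l)\le F_z(m,l)+G.$$
In the notation of Lemma 3, this says $G(m,l)-G\le-\sum_{j>l}J_j$. Consequently
$$U\le R:=\max_{l\in[n]}Y_l+\max_{l\in[n]}\Bigl|\sum_{j>l}(Y_j-J_j)\Bigr|\qquad\text{on }\mathcal H.\tag{10}$$

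We estimate $R$ and the fluctuations of $U$ without conditioning on $\mathcal H$. First, $\mathbb E\max_lY_l^2\le\sum_l\mathbb EY_l^2=2\beta(z)^2$. By Lemma 3, the variables $Y_j-J_j$ are independent and centered, with total variance $2\beta(z)^2$. Doob's inequality bounds the $L^2$ norm of their largest absolute partial sum by $2\sqrt2\,\beta(z)$. With (7), this gives
$$\|R\|_2\le3\sqrt2\,\beta(z)\le12\sigma.$$

Second, regard $U$ as a function of the standard exponentials $\xi_{ij}$ and $(b_j-z)Y_j$. By (6) and (7), the maximum in its definition is $\sqrt{10}\,\sigma$-Lipschitz. So $U$ has Lipschitz constant at most $(\sqrt{10}+\sqrt2)\sigma<5\sigma$, and Lemma 4 gives
$$\|U-\mathbb EU\|_2\le10\sigma.$$

By (10), we have the pointwise inequality
$$0\le(\mathbb EU)\,\mathbf 1_{\mathcal H}\le R+|U-\mathbb EU|.$$
Take $L^2$ norms and use $\mathbb P(\mathcal H)\ge1/2$ to obtain $\mathbb EU\le22\sqrt2\,\sigma<32\sigma$.

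By symmetry, with $\mathcal V$ in place of $\mathcal H$, also $\mathbb EU'<32\sigma$. Now (9) gives $M\le\mathbb EG+64\sigma$. This proves Theorem 1, and hence Corollary 2 and (3). $\blacksquare$

## 4. Two complements

### The exponent $1/2$ is optimal

Take $m=1$, $a_1=0$ and $b_1=\dots=b_n=\lambda$, where $\lambda>0$ may depend on $n$. Then $|I|=\lambda$ and $M=(1+\sqrt n)^2/\lambda$, while $\lambda G$ is a sum of $n$ independent standard exponentials. By the central limit theorem,
$$\frac{|I|\,(G-M)}{\sqrt n}\ \Longrightarrow\ \mathcal N(-2,1).$$
So neither side of (3) can hold in general with an exponent below $1/2$. The choice $\lambda=n^{-1/2}$ also shows that $G_{m,n}=M_{m,n}+o(m+n)$ can fail when $|I_{m,n}|$ is of order $(m+n)^{-1/2}$.

### Rains's conjecture, with a rate

The one other use of the estimates of [EJS, Section 4] in that paper is [EJS, Theorem 3.4], which proves a case of a conjecture of Rains [Ra, Conjecture 5.2]. Since (5) depends on $m$ and $n$ only through $M$ and $\sigma$, it gives that result too, with an error term.

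**Corollary 5.** *Let $(a_i)_{i\ge1}$ and $(b_j)_{j\ge1}$ be real sequences with $\inf a+\inf b>0$. Suppose that*
$$S(z)=\sum_{i\ge1}\frac1{a_i+z}+\sum_{j\ge1}\frac1{b_j-z}$$
*is finite on $I=(-\inf a,\inf b)$, and put $M_\infty=\inf_IS$. For each integer $r\ge1$, let $\Gamma_r$ be the supremum of the last-passage times from $(1,1)$ for independent exponential weights of rates $a_{\lceil i/r\rceil}+b_{\lceil j/r\rceil}$. Then, under any coupling of these models, almost surely*
$$\Gamma_r=rM_\infty+O(\sqrt r\log r).$$

*Proof.* Let $M_k$, $\zeta_k$ and $\sigma_k$ be the quantities of Section 1 for the first $k$ terms of both sequences. Then $\sigma_k\le M_k\le M_\infty$, because the $\ell^2$ norm is at most the $\ell^1$ norm.

Summability forces $a_i,b_j\to\infty$, so for large $k$ the truncated sequences have interval $I$. For these $k$, the bound $M_k\le M_\infty$ keeps $\zeta_k$ at distance at least $1/M_\infty$ from both ends of $I$. The series $S$ converges uniformly on compact subsets of $I$, so $M_k\to M_\infty$.

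In the $r$th model, the square $[rk]^2$ has $M=rM_k$ and $\sigma=\sqrt r\,\sigma_k$. Its last-passage time increases to $\Gamma_r$ as $k\to\infty$. Passing to the limit in (5) gives
$$\mathbb P\bigl(|\Gamma_r-rM_\infty|>(64+t)M_\infty\sqrt r\bigr)\le4e^{-t/3}.$$
Take $t=6\log r$ and apply the Borel–Cantelli lemma. $\square$

## References

[AS] S. Aida and D. Stroock, Moment estimates derived from Poincaré and logarithmic Sobolev inequalities, *Math. Res. Lett.* 1 (1994), 75–86.

[BBS] M. Balázs, O. Busani and T. Seppäläinen, Non-existence of bi-infinite geodesics in the exponential corner growth model, *Forum Math. Sigma* 8 (2020), e46.

[BCS] M. Balázs, E. Cator and T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process, *Electron. J. Probab.* 11 (2006), 1094–1132.

[BEMSS] E. Bates, E. Emrah, J. Martin, T. Seppäläinen and E. Sorensen, Permutation invariance in last-passage percolation and the distribution of the Busemann process, arXiv:2506.12641.

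[BL] S. Bobkov and M. Ledoux, Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution, *Probab. Theory Related Fields* 107 (1997), 383–400.

[BP] A. Borodin and S. Péché, Airy kernel with two sets of parameters in directed percolation and random matrix theory, *J. Stat. Phys.* 132 (2008), 275–290.

[CP] E. Cator and L. P. R. Pimentel, On the local fluctuations of last-passage percolation models, *Stochastic Process. Appl.* 125 (2015), 538–551.

[E] E. Emrah, Limit shapes for inhomogeneous corner growth models with exponential and geometric weights, *Electron. Commun. Probab.* 21 (2016), Paper 42.

[EGO] E. Emrah, N. Georgiou and J. Ortmann, Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation, arXiv:2204.06613.

[EJS] E. Emrah, C. Janjigian and T. Seppäläinen, Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model, *Electron. J. Probab.* 26 (2021), Paper 33; arXiv:1908.09319.

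[EJS2] E. Emrah, C. Janjigian and T. Seppäläinen, Right-tail moderate deviations in the exponential last-passage percolation, arXiv:2004.04285.

[Ra] E. M. Rains, A mean identity for longest increasing subsequence problems, arXiv:math/0004082.

[Ro] H. Rost, Non-equilibrium behaviour of a many particle process: density profile and local equilibria, *Z. Wahrsch. Verw. Gebiete* 58 (1981), 41–53.

[RSSV] L. T. Rolla, V. Sidoravicius, D. Surgailis and M. E. Vares, The discrete and continuum broken line process, arXiv:0910.0044.

[S] T. Seppäläinen, The corner growth model with exponential weights, in *Random Growth Models*, Proc. Sympos. Appl. Math. 75, Amer. Math. Soc., 2018.
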